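\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\gb}{\overline g}
\newcommand{\Sb}{\overline S}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\Ao}{\mathring A}
\newcommand{\W}{\mathcal W^\eta_\sigma(B_1,B_2)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Convergence of the volume preserving mean curvature flow]{A short proof of convergence for the volume preserving mean curvature flow in asymptotically flat spaces}
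\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sinestrari and Tenan (Ann. Henri Poincar\'e, 2026) proved that, in an asymptotically flat $3$-manifold of positive ADM mass, the volume preserving mean curvature flow takes large round surfaces to stable CMC surfaces. We give a short proof of their theorem. A single estimate for the flux of the Einstein tensor shows both that the mass pulls the barycenter back and that the limit is stable. The proof allows off-center initial surfaces, and it needs neither the smallness of the translational part of the mean curvature nor, for coordinate spheres, a Regge--Teitelboim condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behaviour of large, nearly spherical surfaces moving by curvature in the following class of spaces.

\begin{dfn}\label{af}
Let $\delta\in(0,\frac12]$. A smooth complete Riemannian $3$-manifold $(M,\gb)$ is \emph{$C^2_{\frac12+\delta}$-asymptotically flat} if the complement of a compact set has a chart $x$ onto $\{x\in\R^3:|x|>1\}$ in which, for some $\bar c>0$,
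\begin{equation}\label{decay}
|\gb-\gb^e|+|x|\,|\partial\gb|+|x|^2|\partial^2\gb|\le\bar c\,|x|^{-\frac12-\delta},
\qquad |\Sb|\le\bar c\,|x|^{-3-\delta}.
\end{equation}
Here $\gb^e$ is the Euclidean metric and $\Sb$ is the scalar curvature of $\gb$.
\end{dfn}

We fix such a manifold and assume that its ADM mass $m$ is positive. Closed surfaces $\Sigma_t=F(\Sigma,t)$ move by \emph{volume preserving mean curvature flow} if
\begin{equation}\label{flow}
\partial_tF=-(H-h)\,\nu,
\end{equation}
where $\nu$ is the outer unit normal, $H$ the mean curvature and $h=h(t)$ its average. Huisken and Yau \cite{HY} used this flow to construct a foliation by stable constant mean curvature (CMC) spheres when $\gb$ is asymptotic to a Schwarzschild metric. Elliptic methods later produced the foliation under weaker hypotheses \cite{Me,Hu10,Ne,EK}; the case \eqref{decay} is due to Nerz \cite{Ne}.

The flow itself was treated under \eqref{decay} by Sinestrari and Tenan \cite{ST}. They introduced a class $\W$ of \emph{round surfaces} of approximate radius $\sigma$, recalled in Definition \ref{round}. To state their result, let $z(t)$ be the barycenter of $\Sigma_t$, and let $\varphi^t$ be the \emph{translational part} of a function $\varphi$, that is, its projection on the first three nonconstant eigenfunctions of the Laplacian.

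\begin{thm}[{\cite[Theorem 4.13, Corollary 4.14]{ST}}]\label{thmST}
Fix a suitable $\eta>0$, then a large $B_1$, then a large $B_2$. Let $c_{\rm in}>0$, and let $B_{\rm cen}$ and $\sigma$ be large. Suppose that $\Sigma_0\in\W$ has area $4\pi\sigma^2$, that $|z(0)|<B_{\rm cen}\sigma^{1-\delta}$, and that
\begin{equation}\label{small}
\|(H-h)^t\|_{L^2(\Sigma_0)}\le c_{\rm in}\,\sigma^{-1-\delta}.
\end{equation}
Then the flow starting from $\Sigma_0$ is defined for all $t\ge0$ and converges exponentially in $C^\infty$ to a stable CMC surface $\Sigma_\infty$. Moreover $\Sigma_t\in\W$ and $|z(t)|<3B_{\rm cen}\sigma^{1-\delta}$ for all $t\in[0,\infty]$.
\end{thm}

Our aim is to give a simpler proof. It yields a stronger statement, in which \eqref{small} is dropped and the initial barycenter may lie at distance of order $\sigma$ from the origin.

\begin{thm}\label{main}
There is $C_0=C_0(\bar c,\delta)\ge1$ with the following property. Let $\eta>0$, $B_1>C_0$, $B_2>C_0(1+\eta)^5B_1^4$ and $\sigma\ge\sigma_0(\bar c,\delta,m,\eta,B_1,B_2)$. Suppose that $\Sigma_0\in\W$ has area $4\pi\sigma^2$ and that $|z(0)|\le\sigma/5$. Then the flow starting from $\Sigma_0$ is defined for all $t\ge0$ and converges exponentially in $C^\infty$ to a strictly stable CMC surface $\Sigma_\infty$. For all $t\in[0,\infty]$,
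\begin{equation}\label{concl}
\Sigma_t\in\W,\qquad |z(t)|\le\max\big\{|z(0)|,\ C_0m^{-1}\sigma^{1-\delta}\big\}.
\end{equation}
\end{thm}

Theorem \ref{thmST} follows by taking $B_{\rm cen}\ge C_0/m$ and $\sigma^\delta\ge5B_{\rm cen}$. In Remark \ref{constants} we also recover the exact dependence of these two thresholds stated in \cite{ST}. For centered coordinate spheres, convergence is obtained in \cite[Theorem 1.3]{ST} under a Regge--Teitelboim parity condition on $\gb$, which serves to verify \eqref{small}. That condition can now be omitted.

\begin{cor}\label{spheres}
If $r$ is large and $|p|\le r/6$, the flow starting from the coordinate sphere $\{|x-p|=r\}$ is defined for all $t\ge0$ and converges exponentially in $C^\infty$ to a strictly stable CMC surface.
\end{cor}

The main difficulty is to prevent the surface from drifting away. In \cite{ST}, as in \cite{HY}, the drift is bounded by the time integral of the speed. This requires a precise decay rate for $H-h$ from the initial time on, while the stability operator of a round surface may fail to be positive. The rate is obtained there from a spectral analysis on non-CMC surfaces, a cancellation in a cubic term, and a stopping time argument which uses \eqref{small}.

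We compute instead the \emph{direction} of the drift. The Codazzi equation expresses the velocity of the barycenter as the flux of the Einstein tensor against a Euclidean conformal Killing field. The divergence theorem evaluates this flux and gives
\[
\frac{d}{dt}|z|=-\frac{6m}{\sigma^3}\,|z|+O(\sigma^{-2-\delta}).
\]
Thus the surface is confined, and no decay of the speed is needed to see it. The monotonicity of the area then forces $H-h\to0$. The stability operator is needed only after $H-h$ has become negligible, and its positivity then follows from the same flux estimate.

The proof that roundness is preserved also becomes shorter. Round surfaces are convex, so the Gauss map and the Schauder estimates give all we need about their shape. We do not use the rigidity theorems of De Lellis--M\"uller \cite{DM} and Perez \cite{Pe}, the curvature bootstrap of \cite{Ne}, the eigenfunction estimates of \cite{CS}, or the existence of the CMC foliation. Apart from textbook facts, we quote only the formula for the mass in terms of the Einstein tensor and the standard local theory of the flow. Both are also used in \cite{ST}.

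Several of the ideas come from earlier work. The invariant class and the $L^4$ computations of Section \ref{secint} are those of \cite{ST}, which builds on \cite{HY,Me}; we only shorten the computations. Lemma \ref{shape}(ii) adapts an argument of De Lellis and Topping \cite{DT}, see also \cite{Pe}. The flux estimate is an instance of Schoen's Pohozaev identity \cite{Sc}, which Lamm, Metzger and Schulze \cite{LMS} used to locate surfaces of Willmore type. Formulas like that of Proposition \ref{moment} were found for coordinate spheres by Huang \cite{Hu09,Hu10} and, without parity conditions, in the Lyapunov--Schmidt reduction of Eichmair and Koerber \cite{EK}. The use of Bochner's formula for stability is from \cite{Ne}, where it is credited to a suggestion of Huang. Equations of motion for the center were derived by Alikakos and Freire \cite{AF} for small bubbles, and by Koerber \cite{Ko} for the area preserving Willmore flow in asymptotically Schwarzschild spaces. For other recent results on constrained mean curvature flows in relativity, see \cite{GLS,Te}.

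\section{Preliminaries}

\subsection{Notation and basic identities}

Let $G=\Ric-\frac12\Sb\,\gb$ be the Einstein tensor of $M$. It is divergence free and has trace $-\frac12\Sb$. For a closed surface $\Sigma$ and a vector field $X$ we define the flux
\[
\Phi_\Sigma(X)=\int_\Sigma G(X,\nu)\,d\mu .
\]
The mass enters only through the following formula, which holds under \eqref{decay} by \cite[Theorem 1.1(a)]{MT}. In it, $x$ stands for the position vector field:
\begin{equation}\label{mass}
\lim_{R\to\infty}\Phi_{\{|x|=R\}}(x)=-8\pi m .
\end{equation}

All surfaces are smooth, closed, connected, oriented and immersed in the domain of the chart. We write $g$ for the induced metric, $K$ for its Gauss curvature, $A$ for the second fundamental form, $\kappa_i$ for its eigenvalues and $\Ao=A-\frac H2g$ for its traceless part. Euclidean quantities carry a superscript $e$, and a dot is the Euclidean scalar product. Integrals and $L^p$ norms $\|\cdot\|_p$ are taken on $\Sigma$ with respect to the measure $d\mu$ of $g$. We set
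\[
w=H-h,\qquad \rho=\frac2h,\qquad z=\frac1{|\Sigma|}\int x,\qquad V=|A|^2+\Ric(\nu,\nu).
\]
The stability operator is $L=-\Delta-V$, and $Q(\varphi)=\int\varphi L\varphi$. A CMC surface is \emph{strictly stable} if $Q(\varphi)>0$ for every $\varphi\ne0$ with zero mean.

The Gauss equation and the definition of $V$ give
\begin{equation}\label{gauss}
K=\tfrac14H^2-\tfrac12|\Ao|^2-G(\nu,\nu),\qquad
V=\tfrac12H^2+|\Ao|^2+G(\nu,\nu)+\tfrac12\Sb .
\end{equation}
The Codazzi equation reads $\dv\Ao=\frac12dw+\omega$, where $\omega$ is the restriction of $G(\nu,\cdot)$ to $\Sigma$. Hence, for every function $\varphi$,
\begin{equation}\label{codazzi}
\frac12\int w\,\Delta\varphi=\int\langle\Ao,\nabla^2\varphi\rangle+\int G(\nabla\varphi,\nu).
\end{equation}
A traceless symmetric $2$-tensor $T$ on a surface satisfies the Weitzenb\"ock formula $\langle T,\Delta T\rangle=2\langle T,\nabla\dv T\rangle+2K|T|^2$. For $T=\Ao$ this is Simons' identity
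\begin{equation}\label{simons}
\langle\Ao,\nabla^2w\rangle=\langle\Ao,\Delta\Ao\rangle-2K|\Ao|^2-2\langle\Ao,\nabla\omega\rangle .
\end{equation}
We also use the integrated Bochner formula
\begin{equation}\label{bochner}
\int\big((\Delta\varphi)^2-|\nabla^2\varphi|^2\big)=\int K|\nabla\varphi|^2 .
\end{equation}

\subsection{The shape of round surfaces}

\begin{dfn}[{\cite[Definition 2.4]{ST}}]\label{round}
A surface $\Sigma$ belongs to $\W$, and is called \emph{round}, if
\begin{gather}
|A|<\sqrt{\tfrac52}\,\sigma^{-1},\quad \kappa_i>\tfrac12\sigma^{-1},\quad
\tfrac72\pi\sigma^2<|\Sigma|\le5\pi\sigma^2,\quad \tfrac34\sigma<|x|\le\tfrac54\sigma,\label{R1}\\
\|\Ao\|_4<B_1\sigma^{-1-\delta},\qquad
\eta\sigma^{-4}\|w\|_4^4+\|\nabla w\|_4^4<B_2\sigma^{-8-4\delta}.\label{R2}
\end{gather}
\end{dfn}

\noindent\textbf{Scaling and constants.} From now on we replace $\gb$, $x$, $t$ by $\sigma^{-2}\gb$, $x/\sigma$, $t/\sigma^2$. Three small quantities appear:
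\[
\e=\sigma^{-\frac12-\delta},\qquad\theta=\sigma^{-1-\delta},\qquad m_\sigma=m/\sigma .
\]
They satisfy $\e^2\ll\theta\ll m_\sigma$ as $\sigma\to\infty$. The rescaled metric has mass $m_\sigma$, and on $\{|x|>1/\sigma\}$
\begin{equation}\label{decay2}
|\gb-\gb^e|+|x|\,|\partial\gb|+|x|^2|\partial^2\gb|\le\bar c\,\e|x|^{-\frac12-\delta},
\qquad|\Sb|\le\bar c\,\theta|x|^{-3-\delta}.
\end{equation}
Roundness now means that \eqref{R1} holds with $1$ in place of $\sigma$, and that
\begin{equation}\label{R3}
\|\Ao\|_4<B_1\e,\qquad P:=\eta\|w\|_4^4+\|\nabla w\|_4^4<B_2\e^4 .
\end{equation}
Constants $C$ depend only on $\bar c$ and $\delta$. Constants $c$, and those implicit in $O(\cdot)$, may also depend on $m,\eta,B_1,B_2$. Every statement is made for $\sigma$ large in terms of all these parameters. For instance, a term $O(\e^2)$ is at most $\theta$ in absolute value.

\medskip

On a round surface $1<H<\sqrt5$, so that $2/\sqrt5<\rho<2$. Since $A$ is bounded, the coordinate expressions of the geometric quantities and \eqref{decay2} give
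\begin{equation}\label{compare}
|g-g^e|+|\nu-\nu^e|+|A-A^e|+|\overline{\rm Rm}|\le C\e,\qquad|\Sb|\le C\theta .
\end{equation}
In particular $K\ge\frac15$.

\begin{lem}\label{shape}
Let $\Sigma$ be round.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sigma$ bounds a convex body in $\R^3$. For all functions $\varphi,\psi$ with $\int\varphi=0$,
\begin{equation}\label{morrey}
\|\varphi\|_{C^{0,1/2}}\le C\|\nabla\varphi\|_4,\qquad
\|\psi\|_\infty^2\le C\|\psi\|_{C^{0,1/2}}\|\psi\|_4 .
\end{equation}
\item $\|w\|_2\le C(1+B_1)\e$.
\item We have
\begin{equation}\label{sphere}
\|w\|_{C^{0,1/2}}=O(\e),\qquad\|A-\rho^{-1}g\|_4=O(\e),\qquad x-z=\rho\nu+O(\e).
\end{equation}
Moreover $|\Sigma|=4\pi\rho^2+O(\e)$, and the body bounded by $\Sigma$ has Euclidean volume $\frac43\pi\rho^3+O(\e)$ and contains $\{|x|\le\frac34\}$.
\item $\|A-\rho^{-1}g\|_\infty=O(\e^{1/2})$.
\end{enumerate}
\end{lem}

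\begin{proof}
(i) By \eqref{compare}, the Euclidean principal curvatures lie in $[\frac13,2]$. By Hadamard's theorem $\Sigma$ is embedded and convex, and $\nu^e:\Sigma\to\mathbb S^2$ is a diffeomorphism. This map is uniformly bi-Lipschitz, so the first inequality is Morrey's inequality on $\mathbb S^2$. For the second, let $s=\|\psi\|_\infty$ and $\Lambda=\|\psi\|_{C^{0,1/2}}\ge s$. Then $|\psi|\ge s/2$ on a disc of radius $(s/2\Lambda)^2$, and therefore $C\|\psi\|_4^4\ge s^8/\Lambda^4$.

(ii) Solve $\Delta\varphi=w$. By \eqref{bochner}, $\|\nabla^2\varphi\|_2^2+\frac15\|\nabla\varphi\|_2^2\le\|w\|_2^2$. Then \eqref{codazzi} gives $\frac12\|w\|_2^2\le(\|\Ao\|_2+C\e)\|w\|_2$, and $\|\Ao\|_2\le CB_1\e$.

(iii) The first two estimates follow from \eqref{R3}, \eqref{morrey} and $A-\rho^{-1}g=\Ao+\frac w2g$. The differential of $x-\rho\nu^e$ is ${\rm Id}-\rho A^e$, which is therefore $O(\e)$ in $L^4$. By \eqref{morrey}, $x-\rho\nu^e$ differs from its mean by $O(\e)$. This mean is $z+O(\e)$, because $\int\nu^e\,d\mu^e=0$. This proves \eqref{sphere}.

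It follows that the support function $(x-z)\cdot\nu^e$ equals $\rho+O(\e)$, so the body lies between the balls with center $z$ and radii $\rho\pm c\e$. Volume and boundary area of convex bodies are monotone under inclusion, which gives their values. Finally $|z|+\rho\le\frac54+c\e$ and $\rho>2/\sqrt5$ imply $|z|<\rho/2$. Thus the body contains the origin, and hence the ball $\{|x|\le\frac34\}$, which $\Sigma$ does not meet.

(iv) Near each of its points, $\Sigma$ is the graph of a function $u$ over a disc of fixed radius in the tangent plane, with $\|u\|_{C^2}\le C$. This function solves a uniformly elliptic equation $a^{ij}\partial_i\partial_ju=H+b$, where $a^{ij}$ and $b$ are smooth functions of $\partial u$ and of the values of $\gb$ and $\partial\gb$ on the graph. So $a^{ij}$ and $b$ are uniformly Lipschitz by \eqref{decay2}, and $H$ is bounded in $C^{0,1/2}$ by (iii). The interior Schauder estimate \cite[Corollary 6.3]{GT} bounds $u$ in $C^{2,1/2}$ on a smaller disc. Hence $\psi=|A-\rho^{-1}g|$ is bounded in $C^{0,1/2}$, and the claim follows from \eqref{morrey} and \eqref{sphere}.
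\end{proof}

\section{Mass, translations and stability}

In this section $\Sigma$ is a fixed round surface.

\subsection{The flux of the Einstein tensor}

For $a\in\R^3$ let $Y_a(x)=\frac12|x|^2a-(a\cdot x)x$. This is a Euclidean conformal Killing field, as are the constant fields and the field $x$. If $|a|=1$ and $s\in\R$, then
\begin{equation}\label{shift}
Y_a(x-sa)=Y_a(x)+sx-\tfrac12s^2a .
\end{equation}

\begin{lem}\label{flux}
For all $v,a\in\R^3$ and $s\in\R$,
\[
\big|\Phi_\Sigma(v+sx+Y_a)+8\pi m_\sigma s\big|\le C\theta\,(|v|+|s|+|a|).
\]
\end{lem}

\begin{proof}
Fix $r_0=r_0(\bar c)>1$ such that $|\gb-\gb^e|\le\frac12$ on $\{|x|\ge r_0/\sigma\}$. In this region $|G|\le C\e|x|^{-\frac52-\delta}$ and $\e^2|x|^{-\delta}\le\theta$. Let $X$ be a Euclidean conformal Killing field whose components are homogeneous polynomials of degree $k\in\{0,1,2\}$ with coefficients bounded by $1$. By \eqref{decay2}, the symmetric part of $\overline\nabla X$ equals $\frac13(\dv^eX)\,\gb$ up to an error of at most $C\e|x|^{k-\frac32-\delta}$. Since $G$ is divergence free and has trace $-\frac12\Sb$,
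\begin{equation}\label{div}
\big|\dv_{\gb}\big(G(X,\cdot)\big)\big|=|\langle G,\overline\nabla X\rangle|
\le C|\Sb|\,|x|^{k-1}+C\e^2|x|^{k-4-2\delta}\le C\theta|x|^{k-4-\delta}.
\end{equation}

If $k\le1$, the function $|x|^{k-4-\delta}$ is integrable at infinity, and we apply the divergence theorem outside $\Sigma$. Up to an error $C\theta$, the flux $\Phi_\Sigma(X)$ equals $\lim_{R\to\infty}\Phi_{\{|x|=R\}}(X)$. This limit is zero for constant $X$ by the decay of $G$, and it is $-8\pi m_\sigma$ for $X=x$ by \eqref{mass}.

If $k=2$, the function $|x|^{k-4-\delta}$ is integrable at the origin, and we apply the divergence theorem between $\{|x|=r_0/\sigma\}$ and $\Sigma$. The flux through the inner sphere is at most $C\e\sigma^{-\frac32+\delta}=C\sigma^{-2}$, so $|\Phi_\Sigma(X)|\le C\theta$. The lemma follows by linearity.
\end{proof}

\subsection{The first moment of the mean curvature}

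For a unit vector $a\in\R^3$ we consider on $\Sigma$ the function $f=f_a=a\cdot(x-z)$, which has zero mean. By \eqref{decay2} and \eqref{compare},
\[
\nabla f=a-(a\cdot\nu)\nu+O(\e),\qquad\nabla^2f=-(a\cdot\nu)A+O(\e).
\]
Set $X_a=Y_a(x-z)+\frac12\rho^2a$ and $E=\nabla^2f+\rho^{-2}fg$. Then \eqref{sphere} gives
\begin{equation}\label{test}
\rho^2\nabla f=X_a+O(\e),\qquad\rho^2|\nabla f|^2+f^2=\rho^2+O(\e),\qquad\|E\|_2=O(\e).
\end{equation}

\begin{prp}\label{moment}
For every unit vector $a$,
\begin{equation}\label{mom1}
\int wf_a=-\Phi_\Sigma(X_a)+O(\e^2).
\end{equation}
If $z=|z|a$, then
\begin{equation}\label{mom2}
\Big|\int wf_a-8\pi m_\sigma|z|\Big|\le C\theta .
\end{equation}
\end{prp}

\begin{proof}
Take $\varphi=\rho^2f$ in \eqref{codazzi}. Since $\Delta f=-2\rho^{-2}f+\tr E$, the left-hand side is $-\int wf+O(\e^2)$. Since $\Ao$ is traceless, $\int\langle\Ao,\nabla^2f\rangle=\int\langle\Ao,E\rangle=O(\e^2)$. The last term is $\Phi_\Sigma(X_a)+O(\e^2)$ by \eqref{compare} and \eqref{test}. This proves \eqref{mom1}.

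If $z=|z|a$, then \eqref{shift} gives $X_a=\frac12(\rho^2-|z|^2)a+|z|x+Y_a$, and \eqref{mom2} follows from Lemma \ref{flux}.
\end{proof}

\subsection{The stability operator}

\begin{prp}\label{stable}
If $\|w\|_\infty\le\theta$, then $Q(\varphi)\ge5m_\sigma\rho^{-3}\|\varphi\|_2^2$ for every $\varphi$ with zero mean.
\end{prp}

\begin{proof}
We first compute $Q(f)$ for $f=f_a$. Expanding $E$ and using \eqref{bochner}, we find
\[
O(\e^2)=\int\big((\tr E)^2-|E|^2\big)
=\int(K-\rho^{-2})|\nabla f|^2-\rho^{-2}\int\big(|\nabla f|^2-2\rho^{-2}f^2\big).
\]
Therefore
\[
Q(f)=\int\Big((K-\rho^{-2})\,\rho^2|\nabla f|^2+(2\rho^{-2}-V)f^2\Big)+O(\e^2).
\]
By \eqref{gauss} and the hypothesis on $w$, both $K-\rho^{-2}$ and $2\rho^{-2}-V$ equal $-G(\nu,\nu)$ up to an error $O(\theta)$ in $L^1$. Now \eqref{test}, \eqref{sphere} and Lemma \ref{flux} give
\begin{equation}\label{Qf}
Q(f)=-\rho^2\int G(\nu,\nu)+O(\theta)=-\rho\,\Phi_\Sigma(x-z)+O(\theta)=8\pi m_\sigma\rho+O(\theta).
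\end{equation}
Moreover $Lf=-\tr E+(2\rho^{-2}-V)f$, so that $\|Lf\|_2=O(\e)$.

By Lemma \ref{shape}(iv), the map $\rho\nu^e$ from $\Sigma$ onto the Euclidean sphere of radius $\rho$ changes the metric by $O(\e^{1/2})$. By \eqref{sphere} it identifies the functions $f_a$, up to $O(\e)$, with the first spherical harmonics. This has two consequences. First, $\|f\|_2^2=\frac43\pi\rho^4+o(1)$ as $\sigma\to\infty$. Second, if $\psi$ is orthogonal in $L^2(\Sigma)$ to the constants and to all $f_a$, then its projection on the spherical harmonics of degree at most one has norm $o(1)\|\psi\|_2$. The next eigenvalue of the sphere is $6\rho^{-2}$, and $V=2\rho^{-2}+o(1)$, so $Q(\psi)\ge3\rho^{-2}\|\psi\|_2^2$.

Write $\varphi=u+\psi$, with $u$ a multiple of some $f_a$ and $\psi$ as above. Since $\theta\ll m_\sigma$, we obtain
\[
Q(\varphi)=Q(u)+2\int\psi Lu+Q(\psi)
\ge(6-o(1))\frac{m_\sigma}{\rho^3}\|u\|_2^2-c\e\|u\|_2\|\psi\|_2+\frac3{\rho^2}\|\psi\|_2^2 .
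\]
The claim follows from Young's inequality, because $\e^2\ll m_\sigma\ll1$.
\end{proof}

\section{Convergence of the flow}

\subsection{Evolution equations}

Along \eqref{flow} we have, see \cite{HP},
\begin{equation}\label{evol}
\begin{gathered}
\partial_tg=-2wA,\qquad\partial_t\,d\mu=-wH\,d\mu,\qquad\partial_tw=\Delta w+Vw-\dot h,\\
\partial_tA^i_j=\nabla^i\nabla_jw+w\,(A^2+\overline R_\nu)^i_j,
\end{gathered}
\end{equation}
where $\overline R_\nu=\overline{\rm Rm}(\cdot,\nu,\cdot,\nu)$. In particular the enclosed volume is constant, and
\begin{equation}\label{energy}
\frac d{dt}|\Sigma_t|=-\|w\|_2^2,\qquad\frac d{dt}\|w\|_2^2=-2Q(w)-\int Hw^3 .
\end{equation}

We use the standard local theory in the following form \cite{H86,H87,HY}. The flow has a smooth solution on a maximal interval $[0,T)$. If this solution stays in a compact subset of $M$ and $|A|$ stays bounded, then $T=\infty$ and each $|\nabla^kA|$ is bounded uniformly in time. These last bounds depend on $\Sigma_0$ and on higher derivatives of $\gb$, and we use them only qualitatively.

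\subsection{Integral estimates}\label{secint}

The next two lemmas show that each quantity in \eqref{R3} decreases when it is above a certain level. The first level is independent of $B_1$ and $B_2$, and the second is independent of $B_2$.

\begin{lem}\label{evA}
While $\Sigma_t$ is round, $\frac d{dt}\|\Ao\|_4^4\le-\|\Ao\|_4^4+C\e^4$.
\end{lem}

\begin{proof}
From \eqref{evol} and $\langle\Ao,A^2\rangle=H|\Ao|^2$ we get
\[
\frac d{dt}\int|\Ao|^4=4\int|\Ao|^2\langle\Ao,\nabla^2w\rangle
+\int w\,|\Ao|^2\big(3H|\Ao|^2+4\langle\Ao,\overline R_\nu\rangle\big).
\]
The last integral is $O(\e^5)$, hence at most $\e^4$. In the first one we insert \eqref{simons} and integrate by parts. Since $K\ge\frac15$ and $|\omega|\le C\e$, two applications of Young's inequality give
\[
\int|\Ao|^2\langle\Ao,\nabla^2w\rangle
\le\int|\Ao|^2\Big(-|\nabla\Ao|^2-\tfrac25|\Ao|^2+C\e|\nabla\Ao|\Big)
\le-\frac14\int|\Ao|^4+C\e^4 .\qedhere
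\]
\end{proof}

\begin{lem}\label{evP}
While $\Sigma_t$ is round, $\dot P<0$ whenever $P>C(1+\eta)^5(1+B_1)^4\e^4$.
\end{lem}

\begin{proof}
Set
\[
N=\|\nabla w\|_4,\qquad D=\int|\nabla w|^2|\nabla^2w|^2,\qquad I=\int|w|\,\big|\dv(|\nabla w|^2\nabla w)\big| .
\]
Integration by parts and H\"older's inequality give $N^4\le I\le4\|w\|_4ND^{1/2}$. By \eqref{morrey} we have $\|w\|_\infty\le CN$, and so $\|w\|_4^2\le CN\|w\|_2$. Together with Lemma \ref{shape}(ii), this yields
\begin{equation}\label{interp}
P\le C(1+\eta)N^4,\qquad I\le CN^2D^{1/2},\qquad N^5\le C\|w\|_2D\le C(1+B_1)\e D .
\end{equation}

Recall that $|A|$, $|w|$ and $|V|$ are at most $C$. Differentiating $\int w=0$ gives $|\Sigma_t|\,\dot h=\int(Vw-Hw^2)$, so $|\dot h|\le CN$. Hence
\[
\frac d{dt}\int w^4=\int\big(-12w^2|\nabla w|^2+4Vw^4-4\dot hw^3-Hw^5\big)\le CN^4 .
\]
Next we use $\langle\nabla w,\nabla\Delta w\rangle=\frac12\Delta|\nabla w|^2-|\nabla^2w|^2-K|\nabla w|^2$ and integrate by parts:
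\[
\frac d{dt}N^4\le4\int|\nabla w|^2\big\langle\nabla w,\nabla\Delta w+\nabla(Vw)\big\rangle+CN^4\le-4D+CI+CN^4 .
\]
By \eqref{interp} we conclude that
\[
\dot P\le-D+C(1+\eta)N^4\le N^4\Big(C(1+\eta)-\frac{N}{C(1+B_1)\e}\Big).
\]
Since $P\le C(1+\eta)N^4$, the right-hand side is negative in the stated range.
\end{proof}

\subsection{Motion of the barycenter and convergence}

\begin{lem}\label{evz}
While $\Sigma_t$ is round, we have for every unit vector $a$
\begin{equation}\label{zdot}
a\cdot\dot z=-\frac3{\rho|\Sigma_t|}\Big(\int wf_a+O(\e^2)\Big).
\end{equation}
In particular $\frac d{dt}|z|<0$ whenever $|z|>Cm^{-1}\sigma^{-\delta}$.
\end{lem}

\begin{proof}
Differentiating $\int(x-z)=0$ gives $|\Sigma_t|\,\dot z=-\int w\,\big(\nu+H(x-z)\big)$. By \eqref{sphere}, $w=O(\e)$ and $\nu+H(x-z)=3\rho^{-1}(x-z)+O(\e)$. This proves \eqref{zdot}. For $a=z/|z|$, the bracket in \eqref{zdot} is at least $8\pi m_\sigma|z|-C\theta$ by \eqref{mom2}, and $\theta/m_\sigma=m^{-1}\sigma^{-\delta}$.
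\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the surfaces stay round.} Choose $C_0$ so large that the levels $C\e^4$ and $C(1+\eta)^5(1+B_1)^4\e^4$ of Lemmas \ref{evA} and \ref{evP} are smaller than $B_1^4\e^4$ and $B_2\e^4$ respectively, and that $C_0$ exceeds the constant of Lemma \ref{evz}. Let $J$ be the interval of those $t\in[0,T)$ such that the solution is round on all of $[0,t]$. It contains $0$.

On $J$, each of $\|\Ao\|_4^4$, $P$ and $|z|$ is bounded by the larger of its initial value and its level. So \eqref{R3} holds on $J$ with a margin independent of $t$, and
\[
|z(t)|\le\max\{|z(0)|,\,C_0m^{-1}\sigma^{-\delta}\}\le\tfrac15 .
\]
The volume of the region between $\{|x|=\frac12\}$ and $\Sigma_t$ is constant, and it differs from its Euclidean volume by $O(\e)$. By Lemma \ref{shape}(iii) and $|\Sigma_0|=4\pi$, this gives $\rho(t)=\rho(0)+O(\e)=1+O(\e)$. Parts (iii) and (iv) of the same lemma now show that, on $J$,
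\[
\kappa_i=1+O(\e^{1/2}),\qquad|\Sigma_t|=4\pi+O(\e),\qquad\big||x|-1\big|\le|z|+O(\e)\le\tfrac15+O(\e).
\]
Thus \eqref{R1} also holds with a margin independent of $t$. It follows that $J$ is open and closed in $[0,T)$, so $J=[0,T)$. By the local theory, $T=\infty$ and all derivatives of $A$ are bounded.

\emph{Step 2: convergence.} By \eqref{energy}, the function $\|w\|_2^2$ is integrable on $[0,\infty)$ and has bounded derivative, so it tends to zero. By \eqref{morrey} and \eqref{sphere}, also $\|w\|_\infty\to0$. Hence $\|w\|_\infty\le\theta$ for all large $t$. For these times, Proposition \ref{stable} and \eqref{energy} give
\[
\frac d{dt}\|w\|_2^2\le\big(-10m_\sigma\rho^{-3}+C\theta\big)\|w\|_2^2\le-9m_\sigma\|w\|_2^2 .
\]
Integration by parts gives $\|\nabla^kw\|_2^2\le C_k\|w\|_2\|\nabla^{2k}w\|_2$. So every $\nabla^kw$ decays exponentially in $L^2$, and then uniformly by \eqref{morrey}. Integrating $\partial_tg=-2wA$ and $\partial_tF=-w\nu$ in time, we see that the metrics stay uniformly equivalent and that $F(\cdot,t)$ converges exponentially in $C^\infty$ to an immersion with $w=0$. The margins in Step 1 do not depend on $t$, so \eqref{concl} holds for $t=\infty$ as well. Finally, $\Sigma_\infty$ is strictly stable by Proposition \ref{stable}.
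\end{proof}

\begin{proof}[Proof of Corollary \ref{spheres}]
Define $\sigma$ by requiring that the sphere has area $4\pi\sigma^2$, so that $|r/\sigma-1|\le C\e$, and rescale. The second fundamental form of the sphere is a smooth function of the point and of the values of $\gb$ and $\partial\gb$. Hence \eqref{decay2} gives $|A-g|+|\nabla H|\le C\e$. Also $|z|$ and $\big||x|-1\big|$ are at most $\frac16+C\e$. So Theorem \ref{main} applies with $\eta=1$ and with $B_1,B_2$ depending only on $\bar c$ and $\delta$.
\end{proof}

\begin{rem}\label{constants}
In \cite{ST}, the threshold for $\sigma$ in Theorem \ref{thmST} is stated to be independent of $B_{\rm cen}$, and the threshold for $B_{\rm cen}$ to depend only on $c_{\rm in}$ and $m$. This too follows from the formulas above. Let $\Sigma_0$ be round with rescaled area $4\pi$, assume \eqref{small}, and let $c$ and $\sigma_0$ depend also on $c_{\rm in}$.

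Since $\nu^e$ is almost an isometry onto $\mathbb S^2$, the min-max principle shows that all eigenvalues of $-\Delta$ on $\Sigma_0$, except the first three nonzero ones, are at distance at least $1$ from $2\rho^{-2}$. So $\|f_a-f_a^t\|_2\le\|\tr E\|_2=O(\e)$. The norm in \eqref{small} is scale invariant and $\|f_a\|_2^2=\frac43\pi+o(1)$, whence
\[
\Big|\int_{\Sigma_0}wf_a\Big|\le3c_{\rm in}\theta\qquad\text{for every unit vector }a.
\]
By \eqref{mom2}, $|z(0)|=O(\sigma^{-\delta})$. Thus Theorem \ref{main} applies whatever $B_{\rm cen}$ is, and all $\Sigma_t$ lie in a shell $\big||x|-1\big|\le c\sigma^{-\delta}$.

Now write $z(t)-z(0)=sa$ with $s>0$ and $|a|=1$, and let $X$ and $X_0$ be the fields $X_a$ of $\Sigma_t$ and $\Sigma_0$. By \eqref{shift}, $X-X_0=sx+v$ with $s+|v|=O(\sigma^{-\delta})$. Since $\theta\sigma^{-\delta}=\e^2$, Lemma \ref{flux} gives $\Phi_{\Sigma_t}(X-X_0)=-8\pi m_\sigma s+O(\e^2)$. Integrating \eqref{div} over the shell gives $\Phi_{\Sigma_t}(X_0)=\Phi_{\Sigma_0}(X_0)+O(\e^2)$. By \eqref{mom1},
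\[
\int_{\Sigma_t}wf_a=8\pi m_\sigma s+\int_{\Sigma_0}wf_a+O(\e^2).
\]
So \eqref{zdot} shows that $s$ decreases whenever $s>c_{\rm in}m^{-1}\sigma^{-\delta}$. In the original scale, $|z(t)-z(0)|\le c_{\rm in}m^{-1}\sigma^{1-\delta}$ for all $t$. Hence Theorem \ref{thmST} holds for every $B_{\rm cen}\ge c_{\rm in}/m$.
\end{rem}

\end{document}
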